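\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[all,cmtip]{xy}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{A simpler counterexample to Enochs' conjecture under $V=L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Zhang proved that, in the absence of uncountable measurable cardinals, a covering class of modules need not be closed under colimits of countable chains.
We give a shorter proof with a different class: the morphisms along which every map to a fixed module extends.
Covers are obtained by adding a direct summand, and no homological algebra is needed.
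The same argument gives a counterexample over a finite ring.
\end{abstract}

\section{Introduction}

We work with right modules over unital rings, and $\operatorname{Mod}_R$ denotes the category of $R$-modules.
Let $\mathcal X\subseteq\operatorname{Mod}_R$ be closed under isomorphisms.
A map $p:X\longrightarrow M$ with $X\in\mathcal X$ is an \emph{$\mathcal X$-precover} if $\operatorname{Hom}_R(X',p)$ is surjective for all $X'\in\mathcal X$.
It is an \emph{$\mathcal X$-cover} if, in addition, the only endomorphisms $u$ of $X$ with $pu=p$ are automorphisms.
The class is \emph{covering} if all modules have $\mathcal X$-covers.

By a theorem of Enochs \cite{Enochs81}, if $\mathcal X$ is closed under filtered colimits, then the existence of precovers implies that of covers.
He later asked whether this closure property is necessary; see \cite[\S~5.4]{GT} and \cite[\S~5]{AHT}.
\par\medskip\noindent
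\textbf{Conjecture.} \emph{A covering class contains all filtered colimits of its members.}
\par\medskip

Angeleri H\"ugel--\v{S}aroch--Trlifaj confirmed this for the left class of a cotorsion pair whose right class is closed under filtered colimits \cite[Theorem~5.2]{AHT}.
Under $V=L$, Bazzoni--\v{S}aroch confirmed it for the class of modules filtered by any given set of modules \cite[Corollary~3.5]{BS}.
Zhang \cite{Zhang} then found a conditional counterexample to the general statement.

We give a simpler proof of Zhang's theorem, which is the case $k=\mathbb F_2$ of the following.
\par\medskip\noindent
\textbf{Theorem} (see Theorem~\ref{thm:main}). \emph{Let $k$ be a field, and assume that there is no uncountable measurable cardinal. Then, for some $k$-algebra $\Lambda$, there is a covering class of $\Lambda$-modules that fails to be closed under colimits of countable chains.}
\par\medskip

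By Scott's theorem \cite{Scott}, the assumption holds if $V=L$.
\par\medskip\noindent
\textbf{Corollary} (Zhang). \emph{If $V=L$, then Enochs' conjecture is false.}
\par\medskip

The only earlier proof we know is the one in \cite{Zhang}.
From it we take the ring $R$ of row-finite matrices, its natural module $K$, and the passage to the morphism category.
The statement of Proposition~\ref{prop:key}, and the idea of combining it with a choice of basis to get minimality, are also Zhang's.
We make two changes.
\begin{enumerate}
\item Zhang's class consists of the morphisms $a$ with $\operatorname{Ext}^1_R(a,K)=0$, and its covers are built from pullbacks of extensions.
We use the morphisms $a$ for which $\operatorname{Hom}_R(a,K)$ is surjective.
The cover of $X\longrightarrow Y$ is then a map $X\longrightarrow Y\oplus K^I$, and the colimit outside the class is the inclusion $K^{(\omega)}\subseteq K^\omega$.
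Thus $\operatorname{Ext}$ disappears from both halves of the proof.
This cover and its verification are modelled on the minimal monomorphisms of Ringel--Schmidmeier \cite[Proposition~2.4]{RS}, with $K^I$ in place of an injective envelope.

\item To describe the maps $K^I\longrightarrow K$, Zhang uses one diagonal argument to obtain a $\sigma$-ideal on $I$, uses another to show that the quotient Boolean algebra is finite, and then studies its atoms.
We choose a single ultrafilter at the outset.
Only the second diagonal argument is then needed, with sets that may overlap.
The $\sigma$-ideal property, the quotient algebra and its atoms play no role.
\end{enumerate}

Proposition~\ref{prop:key} is a statement of the type of \L o\'s's theorem on slender modules \cite[Chapter~III]{EM}.
The filter in its proof, and the ultrafilters containing it, are standard tools for such statements; see Bergman \cite[\S\S~1--2]{Bergman}.
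Our proof does not rely on any result of these papers.

As a by-product, $\Lambda$ may be taken of dimension $15$ over $k$ (Remark~\ref{rem:finite}).
We do not settle Zhang's question whether a counterexample exists in ZFC alone.

\section{Notation and preliminaries}

\paragraph{Modules.}
Let $\omega=\{0,1,2,\ldots\}$.
We write $M^I$ for a direct power of $M$, $\pi_i:M^I\longrightarrow M$ for its projections, and $M^{(I)}\subseteq M^I$ for the direct sum.
For $B\subseteq I$, we identify $M^B$ with the direct summand of $M^I$ formed by the tuples that vanish outside $B$.
We use the usual description of modules over a triangular matrix ring.

\begin{fact}\label{fact:arrows}
For a ring $R$ and $\Lambda=\begin{psmallmatrix}R&0\\R&R\end{psmallmatrix}$, the category $\operatorname{Mod}_\Lambda$ is equivalent to the category of $R$-module maps $a:X\longrightarrow Y$.
A morphism from $a':X'\longrightarrow Y'$ to $a$ is a pair $(u:X'\longrightarrow X,\ w:Y'\longrightarrow Y)$ with $au=wa'$.
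Colimits are computed on sources and targets separately.
\end{fact}

\paragraph{Ultrafilters and measurable cardinals.}
An \emph{ultrafilter} on a set $I$ is a family of subsets which is closed under supersets and finite intersections, and which contains exactly one of $B$ and $I\setminus B$ for each $B\subseteq I$.
By Zorn's lemma, a family of nonempty subsets that contains $I$ and is closed under finite intersections lies in an ultrafilter.
An ultrafilter is \emph{nonprincipal} if it contains no singleton, and \emph{$\kappa$-complete} if it contains the intersection of any fewer than $\kappa$ of its members.
An infinite cardinal $\kappa$ is \emph{measurable} if some nonprincipal ultrafilter on $\kappa$ is $\kappa$-complete.

The next lemma is classical and goes back to Ulam; compare \cite[Chapter~10]{Jech} and \cite[\S~2]{Zhang}.
We include the standard argument.

\begin{lemma}\label{lem:ulam}
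Assume that there is no uncountable measurable cardinal.
Then every nonprincipal ultrafilter $\mathcal U$ on a set $I$ has members $B_0,B_1,\ldots$ such that each $i\in I$ lies in $B_n$ for only finitely many $n$.
\end{lemma}

\begin{proof}
Write $I=\bigcup_{\alpha<\kappa}A_\alpha$ with all $A_\alpha\notin\mathcal U$ and with the cardinal $\kappa$ as small as possible.
Such an expression exists, by taking singletons, and $\kappa$ is infinite because $\mathcal U$ is an ultrafilter.
If fewer than $\kappa$ members of $\mathcal U$ had an intersection outside $\mathcal U$, then this intersection and their complements would cover $I$, against the minimality of $\kappa$.
So $\mathcal U$ is $\kappa$-complete.

Choose $g:I\longrightarrow\kappa$ with $i\in A_{g(i)}$ for all $i$.
Then $\{S\subseteq\kappa\mid g^{-1}(S)\in\mathcal U\}$ is a $\kappa$-complete ultrafilter on $\kappa$, and it is nonprincipal since $g^{-1}(\{\alpha\})\subseteq A_\alpha$.
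The assumption forces $\kappa=\aleph_0$.
Take $B_n=I\setminus(A_0\cup\cdots\cup A_n)$.
\end{proof}

\section{Main construction}

\paragraph{Setup.}
Let $k$ be a field and let $K$ be the $k$-vector space with basis $(v_n)_{n<\omega}$.
Let $R$ be the algebra of all $k$-linear endomorphisms of $K$, acting on the right; these are the row-finite matrices.
The matrix unit $E_{mn}\in R$ sends $v_m$ to $v_n$ and kills the other basis vectors.
Let $\Lambda=\begin{psmallmatrix}R&0\\R&R\end{psmallmatrix}$, and use Fact~\ref{fact:arrows} to regard
\[
 \mathcal C=\{a:X\longrightarrow Y\mid a^*:\operatorname{Hom}_R(Y,K)\longrightarrow\operatorname{Hom}_R(X,K)\text{ is surjective}\}
\]
as a class of $\Lambda$-modules.
Here $a^*(g)=ga$.

\begin{theorem}\label{thm:main}
Assume that there is no uncountable measurable cardinal.
Then every $\Lambda$-module has a $\mathcal C$-cover, and some countable chain in $\mathcal C$ has its colimit outside $\mathcal C$.
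\end{theorem}

This assumption is in force for the rest of the paper.

\paragraph{The key proposition.}

\begin{proposition}[Zhang]\label{prop:key}
For any set $I$, each $R$-linear map $h:K^I\longrightarrow K$ is a finite $k$-linear combination of the projections $\pi_i$.
\end{proposition}

\begin{proof}
Put $\mathcal F=\{A\subseteq I\mid h(K^{I\setminus A})=0\}$.
This family contains $I$, and it is closed under finite intersections because $K^{B\cup B'}=K^B+K^{B'}$.

\emph{We claim that $\mathcal F$ contains a finite set.}
If not, the sets $A\setminus D$ with $A\in\mathcal F$ and $D$ finite are all nonempty.
They therefore lie in an ultrafilter $\mathcal U$, which is nonprincipal and contains $\mathcal F$.
For $B\in\mathcal U$ we have $I\setminus B\notin\mathcal F$, that is, $h(K^B)\ne0$.

Take $B_0,B_1,\ldots\in\mathcal U$ as in Lemma~\ref{lem:ulam}, and choose $x_n\in K^{B_n}$ with $h(x_n)\ne0$.
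Replace $x_n$ by $x_nE_{mn}$, where $m$ indexes a nonzero coordinate of $h(x_n)$.
We still have $x_n\in K^{B_n}$ and $h(x_n)\ne0$, and now all entries of $x_n$ lie in $kv_n$.
By the choice of the $B_n$, the sum $y=\sum_{n<\omega}x_n$ is finite in each entry, so it defines an element of $K^I$.
Computing entrywise gives $yE_{nn}=x_n$, and hence
\[
 h(y)E_{nn}=h(x_n)\ne0\qquad\text{for all }n<\omega.
\]
But $h(y)$ is a finite linear combination of the $v_n$.
This contradiction establishes the claim.

For a finite $A\in\mathcal F$ we get $h=\sum_{i\in A}h_i\pi_i$ with $h_i\in\operatorname{End}_R(K)$.
Each $h_i$ is a scalar: if $c_i$ is the coefficient of $v_0$ in $h_i(v_0)$, then $h_i(v_n)=h_i(v_0)E_{0n}=c_iv_n$ for all $n$.
\end{proof}

\paragraph{Construction of covers.}
Given $a:X\longrightarrow Y$, choose maps $f_i:X\longrightarrow K$, $i\in I$, whose classes form a $k$-basis of $\operatorname{Hom}_R(X,K)/\operatorname{im}a^*$.
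Let $f:X\longrightarrow K^I$ have components $f_i$, put
\[
 b=\begin{pmatrix}a\\f\end{pmatrix}:X\longrightarrow Y\oplus K^I,
\]
and let $q:Y\oplus K^I\longrightarrow Y$ be the projection.

\begin{proposition}\label{prop:cover}
The morphism $(1_X,q):b\longrightarrow a$ is a $\mathcal C$-cover.
\end{proposition}

\begin{proof}
The subspace $\operatorname{im}b^*$ contains $\operatorname{im}a^*$ and every $f_i$, so $b\in\mathcal C$.

Let $a':X'\longrightarrow Y'$ belong to $\mathcal C$, and let $(u,w):a'\longrightarrow a$ be a morphism.
Each $f_iu$ factors through $a'$, so $fu=ga'$ for some $g:Y'\longrightarrow K^I$.
The commutative diagram
\[
\xymatrix@R=16pt@C=36pt{
 X'\ar[r]^u\ar[d]_{a'}&X\ar@{=}[r]\ar[d]^b&X\ar[d]^a\\
 Y'\ar[r]_-{\binom{w}{g}}&Y\oplus K^I\ar[r]_-q&Y
}
\]
factors $(u,w)$ through $(1_X,q)$.
Thus $(1_X,q)$ is a precover.

Now let $(s,t)$ be an endomorphism of $b$ with $(1_X,q)(s,t)=(1_X,q)$.
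Then $s=1_X$ and $t=\begin{psmallmatrix}1&0\\\beta&\alpha\end{psmallmatrix}$ for some $\beta:Y\longrightarrow K^I$ and $\alpha:K^I\longrightarrow K^I$.
The equality $tb=b$ gives $\beta a+\alpha f=f$.
Fix $i\in I$, and use Proposition~\ref{prop:key} to write $\pi_i\alpha$ as a finite sum $\sum_jc_j\pi_j$ with $c_j\in k$.
Then
\[
 f_i=\pi_i\beta a+\pi_i\alpha f\equiv\sum_jc_jf_j\pmod{\operatorname{im}a^*}.
\]
The $f_j$ are linearly independent modulo $\operatorname{im}a^*$, so $\pi_i\alpha=\pi_i$.
As $i$ was arbitrary, $\alpha=1$, and $(s,t)$ is an automorphism.
\end{proof}

\paragraph{Nonclosedness under countable chains.}
The inclusions $K^{\{0,\ldots,m\}}\subseteq K^\omega$, $m<\omega$, split, so they belong to $\mathcal C$.
They form an ascending chain whose colimit is the inclusion $K^{(\omega)}\subseteq K^\omega$.
The summation map $K^{(\omega)}\longrightarrow K$ is nonzero on every coordinate copy of $K$.
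By Proposition~\ref{prop:key}, a map $K^\omega\longrightarrow K$ is nonzero on only finitely many of them.
So the summation map does not extend to $K^\omega$, and the colimit is not in $\mathcal C$.
Together with Proposition~\ref{prop:cover}, this gives Theorem~\ref{thm:main}.\qed

\begin{remark}[A finite ring]\label{rem:finite}
The covers and the chain require only a nonzero module over a $k$-algebra for which Proposition~\ref{prop:key} holds.
The proof of that proposition uses only that $h$ is $k$-linear and commutes with all $E_{mn}$.

Let $\sigma,\tau\in R$ be the shifts given by $v_n\sigma=v_{n+1}$, $v_{n+1}\tau=v_n$ and $v_0\tau=0$, so that $E_{mn}=\tau^m(1-\tau\sigma)\sigma^n$.
Let $R'$ be the $5$-dimensional path algebra of the quiver with two vertices and three parallel arrows.
Encode the two shifts in the standard way, by the representation $K'$ with $K$ at both vertices and with $1,\sigma,\tau$ on the arrows.
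A morphism $(K')^I\longrightarrow K'$ is the same as a $k$-linear map $K^I\longrightarrow K$ commuting with $\sigma$ and $\tau$, and such a map commutes with all $E_{mn}$.
Hence Theorem~\ref{thm:main} holds with $(R',K')$ in place of $(R,K)$.
The algebra $\Lambda$ then has dimension $15$, and for $k=\mathbb F_2$ it is a finite ring.
\end{remark}

\begin{thebibliography}{AHT18}
\raggedright

\bibitem[AHT18]{AHT}
L.~Angeleri H\"ugel, J.~\v{S}aroch and J.~Trlifaj, \emph{Approximations and Mittag-Leffler conditions---the applications}, Israel J. Math. \textbf{226} (2018), 757--780.
\url{https://arxiv.org/abs/1612.01140}.

\bibitem[B{\v S}23]{BS}
S.~Bazzoni and J.~{\v S}aroch, \emph{Enochs conjecture for cotorsion pairs and more}, arXiv:2303.08471 (2023).
\url{https://arxiv.org/abs/2303.08471}.

\bibitem[Ber14]{Bergman}
G.~M.~Bergman, \emph{Families of ultrafilters, and homomorphisms on infinite direct product algebras}, J. Symb. Log. \textbf{79} (2014), 223--239.
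\url{https://arxiv.org/abs/1301.6383}.

\bibitem[EM02]{EM}
P.~C.~Eklof and A.~H.~Mekler, \emph{Almost Free Modules: Set-theoretic Methods}, revised edition, North-Holland Mathematical Library 65, North-Holland, Amsterdam, 2002.

\bibitem[Eno81]{Enochs81}
E.~E.~Enochs, \emph{Injective and flat covers, envelopes and resolvents}, Israel J. Math. \textbf{39} (1981), 189--209.

\bibitem[GT12]{GT}
R.~G\"obel and J.~Trlifaj, \emph{Approximations and Endomorphism Algebras of Modules, Volume 1: Approximations}, second edition, De Gruyter Expositions in Mathematics 41, De Gruyter, Berlin/Boston, 2012.

\bibitem[Jec03]{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer Monographs in Mathematics, Springer, Berlin, 2003.

\bibitem[RS08]{RS}
C.~M.~Ringel and M.~Schmidmeier, \emph{The Auslander--Reiten translation in submodule categories}, Trans. Amer. Math. Soc. \textbf{360} (2008), 691--716.
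\url{https://arxiv.org/abs/math/0504301}.

\bibitem[Sco61]{Scott}
D.~Scott, \emph{Measurable cardinals and constructible sets}, Bull. Acad. Polon. Sci. S\'{e}r. Sci. Math. Astronom. Phys. \textbf{9} (1961), 521--524.

\bibitem[Zha26]{Zhang}
C.~Zhang, \emph{A counterexample to Enochs' conjecture under $V=L$}, arXiv:2609.25495 (2026).
\url{https://arxiv.org/abs/2609.25495}.

\end{thebibliography}
\end{document}
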